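\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak}
\newcommand{\no}[1]{\par\bigskip\noindent(#1)\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof:}\ }
\renewcommand{\labelenumi}{\roman{enumi})}
\begin{document}

\begin{center}
{\Large\sc On the purity of exponential sums\\ with singular leading form}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{0. Introduction.}

\no{0.1} Let $k$ be a finite field of characteristic $p$ and order $q$, let $K$ be an algebraic closure of $k$, and let $\psi$ be a non-trivial additive character of $\mathbf F_p$. To a polynomial $f\in k[x_1,\dots,x_n]$ of degree $d\ge1$ one attaches the sum
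\[
S(\psi,f)=\sum_{x\in k^n}\psi(\mathrm{Tr}_{k/\mathbf F_p}f(x)).
\]
Choose a prime $l\ne p$ and put $\Lambda=\overline{\mathbf Q}_l$. Write $\LL$ for the Artin--Schreier sheaf of $\psi$ on $\A^1$, and $\F(h)=h^*\LL$ for any function $h$. Schemes and cohomology are taken over $K$. By the trace formula, $S(\psi,f)$ is the alternating sum of the traces of Frobenius on the groups $H^i_c(f):=H^i_c(\A^n,\F(f))$.

We call $f$ {\it pure of rank $B$} if $H^i_c(f)=0$ for $i\neq n$ and $H^n_c(f)$ has dimension $B$ and is pure of weight $n$. In that case
\[
|S(\psi,f)|\le B\,q^{n/2}.
\]
We write $\mu(f)=\dim k[x]/(\partial f/\partial x_1,\dots,\partial f/\partial x_n)$.

\no{0.2} Let $f_i$ be the homogeneous part of degree $i$ of $f$, and let $X^i_f\subseteq\PP^{n-1}$ be its zero scheme. Deligne \cite[(8.4)]{De1} showed that $f$ is pure of rank $(d-1)^n$ when $X^d_f$ is smooth and $p\nmid d$. Garc\'{\i}a L\'opez \cite[(0.4)]{GL} allowed isolated singularities. He assumed that they are weighted homogeneous of total degrees prime to $p$, that they avoid $X_f^{d-1}$, and that $p\nmid d(d-1)$. The rank then drops by the sum of their Milnor numbers.

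Adolphson and Sperber proposed a general framework for such results. Filter the Koszul complex $(\Omega^\bullet_{k[x]},df\wedge)$ by degree, and suppose that the page $E_r$ of the resulting spectral sequence is concentrated in total degree $n$. They proved \cite[Corollary 1.16]{AS2} that if
\begin{equation}
\Big(1+\frac{p}{(p-1)^2}\Big)(r-1)<d, \tag{0.2.1}
\end{equation}
then the $L$-function of $f$, raised to the power $(-1)^{n+1}$, is a polynomial of degree $\mu(f)$. They conjectured that its reciprocal roots have absolute value $q^{n/2}$.

In \cite{AS2,AS3} they checked the condition on $E_r$, with $r-1=d-e$, for several families $f=f_d+f_e+f_{e-1}+\cdots$. Rojas-Le\'on \cite{RL1,RL2} obtained the conjectured purity in three such families: $X^d_f$ has weighted homogeneous isolated singularities, or is smooth with $p\mid d$, or has normal crossings. To our knowledge the general conjecture has remained open.

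\no{0.3} We prove this conjecture, with the best possible inequality in place of (0.2.1). We then determine what becomes of the theorem of Garc\'{\i}a L\'opez for arbitrary isolated singularities.

\medskip\noindent{\it Definition:} Let $F(x_0,\dots,x_n)$ be the homogenization of $f$, and let $H=\{x_0=0\}\subset\PP^n$. Let $\Sigma\subseteq\PP^n$ be the subscheme defined by $\partial F/\partial x_1,\dots,\partial F/\partial x_n$. We denote by $m(f)$ the least $m\ge0$ such that $x_0^m$ vanishes on the scheme $\Sigma$ in a neighbourhood of $H$. For $z\in H$ we denote by $\nu_z$ the length of $\mathcal O_{\Sigma,z}$. Both numbers may be infinite.

\no{0.4} {\bf Theorem:} {\it If
\[
m(f)<\Big(1-\frac1p\Big)d,
\]
then $\mu(f)$ is finite and $f$ is pure of rank $\mu(f)$. This applies whenever $E_r$ is concentrated in total degree $n$ and $r-1<(1-1/p)d$. In particular the conjecture of Adolphson and Sperber is true.}

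\medskip
Here the singular locus of $X^d_f$ may have any dimension. For the next two theorems we assume:
\begin{itemize}
\item[$(*)$] $n\ge2$, $f=f_d+f_e+f_{e-1}+\cdots$ with $1\le e<d$ and $p\nmid de$, and the singular locus $Z$ of $X^d_f$ does not meet $X^e_f$.
\end{itemize}
Then $Z$ is finite. A point of $Z$ is weighted homogeneous of total degree $\delta$ if, in suitable \'etale coordinates, $X^d_f$ is given by a polynomial that is homogeneous of degree $\delta$ for some positive integer weights. In characteristic $p$ the Milnor number of a singularity can depend on the local equation (see \cite{HRS}).

\no{0.5} {\bf Theorem:} {\it Assume $(*)$, and suppose that each $z\in Z$ satisfies at least one of the following conditions:
\begin{itemize}
\item[a)] $z$ is weighted homogeneous of total degree prime to $p$.
\item[b)] Some local equation of $X^d_f$ at $z$ has Milnor number less than $p$.
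\item[c)] $e=d-1$ and $\nu_z<d(p-1)$.
\end{itemize}
Then $f$ is pure of rank $\mu(f)=(d-1)^n-\sum_{z\in Z}\nu_z$. In cases a) and b) all local equations at $z$ have the same Milnor number $\mu_z$, and $\nu_z=(d-e)\mu_z$.}

\medskip
When all points are of type a), this is the theorem of \cite{GL} if $e=d-1$, and it is covered by \cite{AS3,RL1} if (0.2.1) holds with $r-1=d-e$. Cases a) and b) require no inequality between $d$ and $e$, and cases b) and c) require no weighted homogeneity.

One would like to drop a), b) and c) altogether, at least for $e=d-1$. Example (0.7) c) shows that this is impossible. There is, however, an exact criterion.

Suppose that $e=d-1$ and $z\in Z$. In a standard affine chart of $\PP^n$ take coordinates $y=(y_1,\dots,y_{n-1})$ and $t$ centred at $z$, with $H=\{t=0\}$ and $f=t^{-d}F(y,t)$. Put $F'=\partial F/\partial t$. The equation $tF'=d\cdot F$ has a unique solution $t=\theta(y)$ through $z$, and
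\begin{equation}
g_z(y)=-\frac{d-1}{d}\,\theta(y)\,F'(y,\theta(y))^{-1/(d-1)} \tag{0.5.1}
\end{equation}
is a local equation of $X^d_f$ with Milnor number $\nu_z$ (see (2.6); any choice of the root will do).

Let $\Phi_z$ be the space of vanishing cycles of $g_z$. It is a representation of the inertia group $I$ of $\A^1$ at $0$. Let $b_z$ be the dimension of the space of vanishing cycles of any local equation at $z$ with an isolated critical point (see (2.2)). Finally, let $W$ be the wild part of the monodromy at $a=0$ of the family $H^1_c(\A^1,\F(ax^d+x^e))$. For $e=d-1$ it is a character of $I$ with Swan conductor $d-1$.

\no{0.6} {\bf Theorem:} {\it Assume $(*)$ with $e=d-1$, and nothing about the singularities. Then:
\begin{enumerate}
\item $H^i_c(f)=0$ for $i\ne n,n+1$, and $H^{n+1}_c(f)$ is pure of weight $n+1$.
\item $\dim H^n_c(f)-\dim H^{n+1}_c(f)$ equals
\[
(d-1)^n-\sum_{z\in Z}\big(d\,b_z+\Sw(\Phi_z)-\Sw(\Phi_z\otimes W)\big).
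\]
\item $f$ is pure if and only if $(\Phi_z\otimes W)^I=0$ for every $z\in Z$.
\end{enumerate}}

For $e<d-1$ we have only the sufficient conditions (0.4) and (0.5).

\no{0.7} {\it Examples:}

\medskip\noindent a) {\it Degree divisible by $p$.} Let $f=f_d+f_e+f_{e-1}+\cdots$ with $p\mid d$, $p\nmid e$ and $d/p<e<d$. Suppose that $f_e$ and the partial derivatives of $f_d$ have no common zero in $\PP^{n-1}$. Euler's relation gives
\[
\sum_{i\ge1}x_i\,\partial F/\partial x_i=x_0^{d-e}\big(ef_e+x_0(\cdots)\big),
\]
so $m(f)\le d-e$. It also shows that the length of $\Sigma$ along $H$ is $d-e$ times the length of the zero scheme of the section $df_d$ of $\Omega^1_{\PP^{n-1}}(d)$. That length is the top Chern number $((d-1)^n-(-1)^n)/d$. By (0.4) and B\'ezout's theorem,
\[
|S(\psi,f)|\le\frac{e(d-1)^n+(-1)^n(d-e)}{d}\;q^{n/2}.
\]

\noindent b) {\it A singularity that is not weighted homogeneous.} Let $p\ge13$ and $f_5=x_1^4x_3+x_2^5+x_1^2x_2^3$. The only singular point of $f_5=0$ is $(0:0:1)$, with Milnor number $12$. Add to $f_5$ any polynomial of degree $e$, $1\le e\le4$, in which $x_3^e$ occurs. By (0.5) the resulting sum has absolute value at most $(12e+4)\,q^{3/2}$.

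\medskip\noindent c) {\it The bounds are sharp.} For $p\nmid e$, the polynomial $x^{pe}-x^e$ has $m(f)=(1-1/p)d$, and its sum is $q$.

Now let $p$ be any odd prime, and put
\[
h=x^{p-1}+y^{p-1},\qquad f=2x^ph+h^2+x^2,\qquad d=2p-1.
\]
Then $(*)$ holds with $e=d-1$, and $Z$ is the single point $z=(0:1)$. Since $f-(x^p+h)^2=x^2-x^{2p}$, the sheaf $\F(f)$ is the pull-back of $\F(v^2)$ under the finite flat map $(x,y)\mapsto(x,v)=(x,x^p+h)$. Hence $H^3_c(\A^2,\F(v^2))$, which has dimension one, is a direct summand of $H^3_c(f)$. By (3.1) below its eigenvalue is not cancelled, so the sums over the extensions of degree $N$ of $k$ are not $O(q^N)$.

In the chart $y=1$ the ideal of $\Sigma$ is $(x^p+th,\;xt^{d-2})$. Therefore
\[
\nu_z=1+p(d-2)=d(p-1),\qquad m(f)=d-1=\lceil(1-1/p)d\,\rceil .
\]
The point $z$ is weighted homogeneous of total degree $p$, and its local equation $x^p+x^{p+1}$ has Milnor number $p$. So $f$ realizes the first value excluded by each of (0.4), (0.5) b) and (0.5) c).

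\medskip
The main tool is the flow of a vector field, truncated at order $p$. The use of a family of automorphisms to control ramification is familiar from \cite{Ka1} and \cite{GL}. The rank in (0.4) is computed by Laumon's stationary phase \cite{La}. The degeneration in (3.4) is that of \cite[\S2]{GL}; we compute its wild monodromy, which is trivial under the hypotheses of that paper.

\sect{1. Flows at infinity and proof of (0.4).}

\no{1.1} We shall use the following known results. Those stated in the references for finite coefficients are applied to $\mathbf Z/l^N$, and one passes to the limit as usual.

\medskip\noindent (A) Let $\rho:X\to Y$ be a morphism of schemes of finite type over an algebraically closed field, and let $z\in X$ be a closed point. Let $\rho_{(z)}:X_{(z)}\to Y_{(\rho(z))}$ be the induced map of strict localizations, and put $\Psi_\rho=R\rho_{(z)*}\Lambda$. Suppose that $Y$ is a smooth curve, or that the non-smooth locus $C$ of $\rho$ is quasi-finite over $Y$. Then $\Psi_\rho$ is constructible and its formation commutes with every base change (\cite{Or}; see \cite[\S1]{Il3}).

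In the second case, $\Psi_\rho$ has lisse cohomology sheaves outside the image of $C_{(z)}$. More precisely, let a geometric point $w'$ specialize to $w$. Then the cone of $(\Psi_\rho)_w\to(\Psi_\rho)_{w'}$ is canonically the direct sum of the complexes of vanishing cycles, relative to $w'$, at the points of $C_{(z)}$ above $w$ \cite[1.8, 1.9]{Sa}.

\medskip\noindent (B) Let $g$ be a function on a smooth variety of dimension $N$, and let $z$ be an isolated singular point of the scheme $g=0$. The vanishing cycles at $z$ are concentrated in degree $N-1$, by perversity \cite[4.6]{Il2}. They form a quasi-unipotent representation $\Phi(g)$ of $I$, defined over $\mathbf Q_l$. So there is a distinguished triangle
\[
\Lambda\to\Psi_g\to\Phi(g)_![1-N]\to,
\]
where $!$ denotes extension by zero. If $z$ is an isolated critical point of $g$, then $\mu(g)=\dim\Phi(g)+\Sw\Phi(g)$ \cite[XVI, 2.4]{SGA7}.

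\medskip\noindent (C) Let $V$ be a representation of $I$, viewed as a sheaf in the variable $a$. The nearby cycles of $V_!\otimes\F(a/s)$ relative to $s$, at $a=s=0$, are concentrated in degree $1$ and have dimension $\dim V+\Sw V$ \cite[2.4.2, 2.4.3]{La}.

\no{1.2} {\bf Lemma:} {\it Let $X$ be a $K$-scheme of finite type with a closed point $z$. Let $j:U\to X$ be the open set where a function $\pi$ is invertible, and let $h\in\mathcal O(U)$. Let $u$ be the coordinate of $\A^1$. Suppose given an open neighbourhood $N$ of $\{z\}\times\A^1$ in $X\times\A^1$ and a smooth morphism $\gamma:N\to X$ such that:
\begin{enumerate}
\item $\gamma(z,u)=z$ for all $u$, and $\gamma^*\pi$ is $\pi$ times a unit.
\item $R=\gamma^*h-h-u$ extends to a regular function on $N$ which vanishes on $\{z\}\times\A^1$.
\end{enumerate}
Then $(Rj_*\F(h))_z=0$. If $s$ is a function on $X$ with $\gamma^*s=s$, then the nearby cycles of $j_!\F(h)$ relative to $s$ also vanish at $z$.}

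\pf Let $T$ be either of the two complexes. Both constructions commute with smooth pull-back, and with tensoring by a sheaf that is lisse on the whole space. Hence
\[
\gamma^*T\simeq \mathrm{pr}_X^*T\otimes\F(u)\otimes\F(R).
\]
Restrict this to $\{z\}\times\A^1$. For $V=H^i(T_z)$ we get an isomorphism between the constant sheaf $V$ and $V\otimes\LL$. Since $\LL$ is not constant, $V=0$. $\Box$

\no{1.3} {\bf Lemma:} {\it Let $X=\mathrm{Spec}\,A$ be a principal open neighbourhood of a point $z$ in the affine space with coordinates $y_1,\dots,y_n,s$ (the coordinate $s$ may be absent). Let $t$ be either $y_n$ or $1$. Let $\pi$ and $\varepsilon$ be monomials in $t,s$ such that $\varepsilon$ divides $\pi$ and $\varepsilon^p/\pi$ is a monomial vanishing at $z$. Let $h\in\pi^{-1}A$, and suppose that a $K$-derivation $\eta$ of $A$ satisfies
\[
\eta(s)=0,\qquad \eta(t)\in tA,\qquad \varepsilon\,\eta(h)=1.
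\]
Then there is a morphism $\gamma$ as in (1.2), with $\gamma^*s=s$.}

\pf Put $\xi=\varepsilon\eta$, and define
\[
\gamma^*y_i=\sum_{c=0}^{p-1}\frac{u^c}{c!}\,\xi^c(y_i),\qquad \gamma^*s=s.
\]
Since $\eta(\varepsilon)\in\varepsilon A$, we have $\xi^c(A)\subseteq\varepsilon^cA$ and $\xi^c(t)\in\varepsilon^ctA$.

Put $v=\varepsilon u$, and let $B$ be the localization of the polynomial ring $A[v]$ at $1+vA[v]$. As $\varepsilon(z)=0$, the elements of $B$ are regular near $\{z\}\times\A^1$. We have $\gamma^*y_i\in y_i+vB$ and $\gamma^*t\in t(1+vB)$. So $\gamma^*$ maps $A$ into $B$, condition i) holds, and $\pi R\in B$.

By Leibniz's rule, $\sum_{c<p}u^c\xi^c/c!$ is a ring homomorphism from $A[1/\pi]$ to $A[1/\pi][u]/(u^p)$. It agrees with $\gamma^*$ on the coordinates, hence everywhere, and it sends $h$ to $h+u$. Thus $\pi R$ is zero in $(B/v^pB)[1/\pi]$. But $B/v^pB$ is a free $A$-module, so $\pi R\in v^pB$. This means that
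\[
R\in u^p\,(\varepsilon^p/\pi)\,B,
\]
which gives ii).

For fixed $u$, the differential of $\gamma(\cdot,u)$ at $z$ is $\mathrm{id}+u\,\eta_z\otimes(d\varepsilon)_z$. It is unipotent because $\eta(\varepsilon)$ vanishes at $z$. Hence $\gamma$ is smooth near $\{z\}\times\A^1$. $\Box$

\medskip
From now on $j:\A^n\to\PP^n$ is the inclusion. Let $\mathcal G$ be the extension by zero of $\F(f/s)$ from $\A^n\times\Gm$ to $\PP^n\times\A^1$.

\no{1.4} {\bf Proposition:} {\it Let $z\in H$. Suppose that $x_0^m$ vanishes on $\Sigma$ near $z$, where $0\le m<(1-1/p)d$. Then $(Rj_*\F(f))_z=0$, and the nearby cycles of $\mathcal G$ relative to $s$ vanish at $(z,s_0)$ for every $s_0\in K$.}

\pf We may assume that $x_n\ne0$ at $z$. In terms of the affine coordinates of $\A^n$, put $t=1/x_n$ and $y_i=x_i/x_n$ for $i<n$. Then
\[
x_n\frac{\partial}{\partial x_i}=\frac{\partial}{\partial y_i}\quad(i<n),\qquad
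x_n\frac{\partial}{\partial x_n}=-t\frac{\partial}{\partial t}-\sum_{i<n}y_i\frac{\partial}{\partial y_i}.
\]
These fields form a basis of the derivations that preserve the ideal $(t)$. The ideal of $\Sigma$ is generated by the functions $t^{d-1}\partial f/\partial x_i$, so it equals
\begin{equation}
\{\,t^d\eta(f)\ :\ \eta\text{ a derivation with }\eta(t)\in(t)\,\}. \tag{1.4.1}
\end{equation}
Hence $t^{d-m}\eta(f)=1$ near $z$ for some such $\eta$. Since $p(d-m)>d$, we may apply (1.3) and (1.2) with $(h,\pi,\varepsilon)=(f,t^d,t^{d-m})$, and also with $(h,\pi,\varepsilon)=(f/s,st^d,st^{d-m})$. $\Box$

\no{1.5} {\it Proof of (0.4).} Near $H$ the set $\Sigma$ is contained in $H$. So $\Sigma\cap\A^n$ is closed in $\PP^n$, hence finite, and $\mu(f)<\infty$.

By (1.4) we have $j_!\F(f)=Rj_*\F(f)$, so $H^i_c(f)\simeq H^i(\A^n,\F(f))$. By Artin's vanishing theorem, duality and \cite[3.3]{De2}, the first group vanishes for $i<n$ and has weights $\le i$, while the second vanishes for $i>n$ and has weights $\ge i$. Therefore $f$ is pure.

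Next we compute the rank. By (1.4), $\mathcal G$ has no vanishing cycles above any $s_0\ne0$. So the sheaves $R^i\mathrm{pr}_{2*}\mathcal G$ are lisse on $\Gm$. Their stalks at $s=1$ are the groups $H^i_c(f)$, and we may read off their ranks from the nearby cycles at $s=0$.

These nearby cycles vanish along $H$, by (1.4). They vanish at a point of $\A^n$ where some $\partial f/\partial x_i$ is non-zero: apply (1.3) and (1.2) with $t=1$, $\pi=\varepsilon=s$ and $\eta=(\partial f/\partial x_i)^{-1}\partial/\partial x_i$.

Let $z$ be a critical point. Subtracting a constant from $f$ only twists the nearby cycles by a character, so assume that $f(z)=0$. By (A) and the projection formula, the nearby cycles at $(z,0)$ are those of $\Psi_f\otimes\F(a/s)$ at $a=s=0$. In the triangle of (B), the term $\Lambda$ contributes nothing, because the function $a$ has no critical point. By (C), the other term contributes a space of dimension $\dim\Phi(f)+\Sw\Phi(f)$ in degree $n$. This is the Milnor number of $f$ at $z$. Summing over $z$ gives the rank $\mu(f)$.

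Finally, suppose that $E_r$ is concentrated in total degree $n$. In the filtration of \cite{AS2}, an $i$-form with coefficients of degree $c$ has degree $c+(n-i)(d-1)$. This filtration is exhaustive and bounded below, and $E_r=E_\infty$. So the Koszul complex is exact in degrees $<n$, the critical scheme of $f$ is finite, and $E_r$ has finite dimension.

Hence $E_r^{N,n-N}=0$ for large $N$. This says that every form $Q$ of degree $N$ is the leading form of some $\sum a_i\,\partial f/\partial x_i$ with $\deg a_i+d-1\le N+r-1$. Homogenizing, we find an element $x_0^{r-1}(Q+x_0Q')$ in the ideal of $\Sigma$. We can choose $Q$ non-zero at any given point of $H$, so $m(f)\le r-1$. Since $1+p/(p-1)^2>p/(p-1)$, inequality (0.2.1) implies $r-1<(1-1/p)d$. $\Box$

\sect{2. Reduction to two variables.}

\no{2.1} For the rest of the paper we assume $(*)$. Since $p\nmid d$, the set $\Sigma\cap H$ is $Z$. Fix $z\in Z$, and take the coordinates $(y,t)$ of (1.4), translated so that $z$ is the origin. Then
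\[
t^df=F(y,t)=g(y)+t^{d-e}u(y,t),
\]
where $g$ is a local equation of $X^d_f$ and $u$ is a unit. Local computations take place in henselian local rings.

Some local equation at $z$ has an isolated critical point. Indeed, let $h$ be a form of degree $d$ whose zero scheme is smooth and disjoint from $Z$. The pencil spanned by $f_d$ and $h$ has finitely many singular members, so $f_d/h$ is such an equation. Part i) of the next lemma shows that $b_z$ is well defined.

\no{2.2} {\bf Lemma:} {\it Over an algebraically closed field of characteristic $p$, let $g$ and $g'=g/v$ be two local equations of a hypersurface singularity, with $v$ a unit. Assume that $\mu(g)<\infty$.
\begin{enumerate}
\item If $\mu(g')<\infty$, then $\dim\Phi(g')=\dim\Phi(g)$.
\item If $\mu(g)<p$, then $\mu(g')=\mu(g)$.
\end{enumerate}}

\pf Put $\sigma=g-sv$, and consider the map $\rho(y,s)=(s,\sigma)$ to $\A^2$. Over the axis $s=0$ it is $g$, and over the axis $\sigma=0$ it is $g'$. Its critical scheme $C$ is defined by the equations $\partial g/\partial y_i=s\,\partial v/\partial y_i$. At the origin, $C\cap\{s=0\}$ has length $\mu(g)$ and $C\cap\{\sigma=0\}$ has length $\mu(g')$. In particular the germ $C$ is a complete intersection curve, finite over the $s$-line.

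In case i), the image of $C$ contains neither axis. By (A), $\Psi_\rho$ is lisse on the complement of this image, which is connected, and it restricts to $\Psi_g$ and $\Psi_{g'}$ on the two axes. This proves i).

In case ii), consider the normalization of a branch of $C$. The order $c$ of $s$ on it satisfies $1\le c\le\mu(g)<p$. On the branch we have $d\sigma=-v\,ds$, so $d\sigma$ has order $c-1$. Since $\sigma$ vanishes at the origin and $c<p$, the order of $\sigma$ is also $c$. Adding over the branches, counted with their multiplicities in $C$, gives $\mu(g')=\mu(g)$. $\Box$

\no{2.3} {\bf Lemma:} {\it Suppose that $l$ is a primitive root modulo $p$.
\begin{enumerate}
\item If $g$ has an isolated critical point and $\lambda>0$ is a slope of $\Phi(g)$, then $\mu(g)\ge(p-1)(1+\lambda)$.
\item If $z$ satisfies a) or b) of (0.5), then all local equations at $z$ have the same finite Milnor number and have tame vanishing cycles.
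\end{enumerate}}

\pf i) We argue as in \cite{ST}. The part of slope $\lambda$ is defined over $\mathbf Q_l$, and it carries an automorphism of order $p$. The $p$-th cyclotomic polynomial is irreducible over $\mathbf Q_l$, so this part has dimension at least $p-1$. Now use (B).

ii) In case b) this follows from (2.2) ii) and part i).

In case a), let $g$ be a weighted homogeneous equation with weights $\alpha_i$ and total degree $\delta$. For any unit $v$, the substitution $y_i\mapsto v^{\alpha_i/\delta}y_i$ turns $g$ into $vg$, so it suffices to treat $g$. By Euler's relation the critical points of $g$ lie on $g=0$, so $z$ is an isolated critical point.

By homogeneity, $\Phi(g)$ is isomorphic to its pull-back under each homothety of $\A^1$. The divisible group $K^*$ permutes the finitely many classes of irreducible constituents, and hence fixes each of them. So each constituent descends along $a\mapsto a^N$ for every $N$ prime to $p$. Its Swan conductor is then divisible by all such $N$, and is zero. $\Box$

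\no{2.4} {\it Definition:} Let $\Phi$ be a quasi-unipotent representation of $I$. A {\it normal form of type $\Phi$} at $z$ is a pair of functions $G,\tau$ vanishing at $z$, with $\tau/t$ a unit, such that:
\begin{enumerate}
\item $f=G\tau^{-d}+\tau^{-e}$.
\item For the map $\rho=(G,\tau)$ to the plane with coordinates $(a,\tau)$, the formation of $\Psi_\rho$ commutes with every base change, and there is a distinguished triangle
\[
\Lambda\to\Psi_\rho\to\mathrm{pr}_a^*\,\Phi_![2-n]\to.
\]
\end{enumerate}

\no{2.5} {\bf Proposition:} {\it Suppose that all local equations at $z$ have the same finite Milnor number $\mu_z$ and have tame vanishing cycles. Then there is a normal form at $z$ whose type is tame of dimension $\mu_z=b_z$. Moreover $\nu_z=(d-e)\mu_z$.}

\pf We have $\mu_z=b_z$ by (B). Put $\tau=tu^{-1/e}$ and $G=gu^{-d/e}$. Then (2.4) i) holds, and $(y,\tau)$ are local coordinates.

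The critical scheme $C$ of $\rho$ is defined by the $\partial G/\partial y_i$. Its fibre over $\tau=0$ is the critical scheme of the local equation $g_0=G(y,0)$. So $C$ is a complete intersection, finite and flat of degree $\mu_z$ over the germ of the $\tau$-line, and (A) applies to $\rho$.

Since $g$ vanishes to order at least two at $y=0$, the curve $C$ contains the line $y=0$. Let $G'$ be $G$ viewed as a function of $y$ over an algebraic closure of $K(\tau)$. The multiplicity of the line in $C$ is $\mu(G')$, so $\mu(G')\le\mu_z$. On the other hand $G'$ and $g_0$ differ by a unit, so (2.2) i) gives $\dim\Phi(G')=\dim\Phi(g_0)=\mu_z$. By (B) it follows that $\Phi(G')$ is tame and $\mu(G')=\mu_z$. In particular $C$ is supported on $y=0$.

Let $\mathcal C$ be the cone of $\Lambda\to\Psi_\rho$. By (A) it is lisse on $a\ne0$. It is zero on $a=0$, because over that line $\rho$ is the constant family with fibre $g=0$.

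Apply the last assertion of (A) with $w$ above the generic point of $a=0$ and $w'$ above the generic point of the plane. It identifies the generic stalk of $\mathcal C$, together with the action of inertia along $a=0$, with $\Phi(G')[2-n]$. (Passing from the separable to the algebraic closure of $K(\tau)$ changes neither the \'etale topology nor the inertia group.) So $\mathcal C$ is a single sheaf in degree $n-2$, tame along $a=0$. By Abhyankar's lemma it is the pull-back under $\mathrm{pr}_a$ of its restriction to $\tau=0$. That restriction is $\Phi(g_0)_![2-n]$, which proves (2.4) ii).

By (1.4.1), $\Sigma$ is cut out on $C$ by the function $\tau\,\partial G/\partial\tau-d\cdot G-e\tau^{d-e}$. On $y=0$ this function equals $-e\tau^{d-e}$. Hence $\nu_z=(d-e)\mu_z$. $\Box$

\no{2.6} {\bf Proposition:} {\it Let $e=d-1$, with no assumption on the singularity $z$. Then (0.5.1) defines a local equation $g_z$ of $X^d_f$, there is a normal form of type $\Phi_z=\Phi(g_z)$ at $z$, and $\nu_z=\mu(g_z)$.}

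\pf The derivative of $tF'-d\cdot F$ with respect to $t$ equals $(1-d)u(z)\neq0$ at $z$. So $\theta$ exists and is unique. We have
\[
d\cdot g=\theta\,\big(F'(y,\theta)-d\cdot u(y,\theta)\big),
\]
and the second factor is a unit. Hence $\theta$ and $g_z$ are local equations of $X^d_f$.

We look for a unit $v$ that is a zero of
\[
E(v)=g_zv^{-d}+tv^{1-d}-F.
\]
Let $v_0=F'(y,\theta)^{-1/(d-1)}$. Using $F(y,\theta)=\theta F'(y,\theta)/d$, we find
\begin{gather*}
E(v_0)=F(y,\theta)+F'(y,\theta)(t-\theta)-F(y,t)\in\big((t-\theta)^2\big),\\
\Delta:=\frac{\partial E}{\partial v}(v_0)=(d-1)\,v_0^{-d}\,(\theta-t).
\end{gather*}
So $E(v_0)=c\Delta^2$ for some regular function $c$, and
\[
E(v_0+\Delta T)=\Delta^2\big(c+T+T^2Q(T)\,(v_0+\Delta T)^{-d}\big),
\]
where $Q$ is a polynomial with coefficients in the ideal $(g_z,t)$. Modulo the maximal ideal, the last factor is $c+T$, which has a simple root. Hensel's lemma now gives $v$.

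With $\tau=tv$ we get $f=g_z(y)\tau^{-d}+\tau^{1-d}$. In the coordinates $(y,\tau)$, the map $\rho=g_z\times\mathrm{id}$ is a base change of $g_z$. So (2.4) ii) follows from (A) and (B).

By (1.4.1), the ideal of $\Sigma$ is generated by the $\partial g_z/\partial y_i$ and by $d\cdot g_z+(d-1)\tau$. Its colength is $\mu(g_z)$. $\Box$

\sect{3. Local contributions and end of the proofs.}

\no{3.1} {\bf Lemma:} {\it Assume $(*)$.
\begin{enumerate}
\item $H^i_c(f)$ is zero for $i<n$, has weights $\le n$ for $i=n$, and is pure of weight $i$ for $i>n$. Hence the property of being pure of rank $B$ does not depend on $l$.
\item If $(Rj_*\F(f))_z=0$ for all $z\in Z$, then $f$ is pure.
\item If $f$ is pure, then $(R^{n-1}j_*\F(f))_z=0$ for all $z\in Z$.
\end{enumerate}}

\pf By (1.4) with $m=0$, the complex $Rj_*\F(f)$ vanishes on $H-Z$. So ii) follows as in (1.5).

Since $Z$ is finite, the intermediate extension of $\F(f)[n]$ is $\mathcal I[n]$, where $\mathcal I$ is the truncation of $Rj_*\F(f)$ in degrees $\le n-1$. The complex $\mathcal I$ is pure of weight $0$ \cite[5.3.2]{BBD}. The cone of $j_!\F(f)\to\mathcal I$ is supported on $Z$, in degrees $\le n-1$. Hence for $i>n$ we have $H^i_c(f)=H^i(\PP^n,\mathcal I)$, which is pure of weight $i$. The assertions for $i\le n$ were recalled in (1.5). Different groups $H^i_c(f)$ thus have no Frobenius eigenvalue in common, so the $L$-function determines the eigenvalues on each of them. This proves i).

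For iii), consider the exact sequence
\[
H^{n-1}(\PP^n,\mathcal I)\to\bigoplus_{z\in Z}(R^{n-1}j_*\F(f))_z\to H^n_c(f).
\]
The middle term has weights $\le n-1$, so the second map is zero when $f$ is pure. By the hard Lefschetz theorem \cite[5.4.10]{BBD}, the first term has the same dimension as $H^{n+1}(\PP^n,\mathcal I)=H^{n+1}_c(f)=0$. $\Box$

\no{3.2} Put $x=1/\tau$ and $\varphi=a\tau^{-d}+\tau^{-e}=ax^d+x^e$. Let $\mathrm{pr}$ be the projection of the $(a,x)$-plane to the $a$-line. Then $R\,\mathrm{pr}_!\F(\varphi)=\KK[-1]$ for a sheaf $\KK$.

Up to shift, $\KK$ is the Fourier transform of the direct image of $\F(x^e)$ under $x\mapsto x^d$. This direct image is lisse of rank $d$ on $\Gm$ and tame at $0$, and all its slopes at $\infty$ equal $e/d<1$. By \cite[1.3.1.1, 2.3, 2.4.3]{La}:
\begin{itemize}
\item $R\,\mathrm{pr}_*\F(\varphi)=\KK[-1]$ as well.
\item $\KK$ is lisse on $\Gm$ and tame at $\infty$.
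\item At $0$ its monodromy is $\Lambda^{e-1}\oplus W$, where $W$ has dimension $d-e$ and all slopes equal to $e/(d-e)$.
\end{itemize}

We also recall that every representation of $I$ is the monodromy at $0$ of a lisse sheaf on $\Gm$ that is tame at $\infty$ \cite[1.5.6]{Ka2}. We call such a sheaf, extended by zero to $\A^1$, a {\it global model} of the representation.

\no{3.3} {\bf Proposition:} {\it If there is a normal form of type $\Phi$ at $z$, then}
\[
(Rj_*\F(f))_z\simeq R\Gamma(I,\Phi\otimes W)[1-n].
\]

\pf For a sheaf $\V$ on the germ of the $a$-line at $0$, put
\[
T(\V)=R\Gamma\big(\A^2_{(0)}[1/\tau],\ \mathrm{pr}_a^*\V\otimes\F(\varphi)\big).
\]
By (2.4) and the projection formula, there is a distinguished triangle
\[
T(\Lambda)\to(Rj_*\F(f))_z\to T(\Phi_!)[2-n]\to.
\]

We first treat tame sheaves. Let $N$ be prime to $p$, and put $\lambda=1-u\tau^e/(Ne)$, where $u$ is the parameter of (1.2). The map $(b,\tau,u)\mapsto(\lambda^db,\lambda^N\tau)$ fixes $b^N\tau^{-d}$, and it adds to $\tau^{-e}$ the quantity $u$ plus a multiple of $\tau^e$. So it satisfies the hypotheses of (1.2) at the origin, for $h=b^N\tau^{-d}+\tau^{-e}$. The same is true of its restriction to $b=0$.

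Hence $T$ kills the direct image of $\Lambda$ under $b\mapsto a=b^N$, and it kills the skyscraper sheaf at $a=0$. It follows that $T(\Lambda)=0$, and that $T(\chi_!)=0$ for every tame character $\chi$ of finite order. The tame part of $\Phi$ is a successive extension of such characters. So we may replace $\Phi$ by its totally wild part $\Phi^w$.

Let $\V$ be a global model of $\Phi^w$, and let $\iota:\Gm\to\A^1$ be the inclusion. Then $\V=R\iota_*\iota^*\V$. The sheaf $\mathcal M=\mathrm{pr}^*\V\otimes\F(\varphi)$ on the $(a,x)$-plane is zero on $a=0$. Proper base change for $\A^1\times\PP^1\to\A^1$ therefore gives $T(\V)=(R\,\mathrm{pr}_*\mathcal M)_0$. By smooth base change and (3.2),
\[
R\,\mathrm{pr}_*\mathcal M=R\iota_*\iota^*(\V\otimes\KK)[-1].
\]
So $T(\V)=R\Gamma(I,\Phi^w\otimes(\Lambda^{e-1}\oplus W))[-1]$. The tensor product of a tame and a totally wild representation has no cohomology. Hence this complex is $R\Gamma(I,\Phi\otimes W)[-1]$. $\Box$

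\no{3.4} {\bf Proposition:} {\it Suppose that at each $z\in Z$ there is a normal form, of type $\Phi_z$. Then}
\[
(-1)^n\chi_c(\A^n,\F(f))=(d-1)^n-\sum_{z\in Z}\big(d\,b_z+(d-e)\Sw(\Phi_z)-\Sw(\Phi_z\otimes W)\big).
\]

\pf Let $P$ be the wild inertia group of $\A^1$ at $\infty$. For a virtual representation $M$ of $P$, put $\beta(M)=\Sw(M\otimes\LL)-\Sw(M)$. This function is additive, and it equals $\dim M$ when $P$ acts trivially. For a constructible complex $M$ on $\A^1$, the Grothendieck--Ogg--Shafarevich formula gives
\begin{equation}
\chi_c(\A^1,M\otimes\LL)=\chi_c(\A^1,M)-\beta(M). \tag{3.4.1}
\end{equation}
We identify $P$ with the wild inertia group at $s=0$ by means of the tame covering $s\mapsto s^{-d}$.

\medskip\noindent{\it Step 1: a degeneration.} Let $Y\subset\PP^n\times\A^1$ be defined by
\[
F(sx_0,x_1,\dots,x_n)=x_0^d.
\]
Its part with $x_0=0$ is the constant family $X^d_f\times\A^1$. Its part with $x_0\neq0$ has fibre $f^{-1}(s^{-d})$ over $s\ne0$, and fibre $\{f_d=1\}$ over $s=0$. Along $s=0$, the map $Y\to\A^1$ is smooth except at the points of $Z$.

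Near such a point $z$, put $w=x_0/x_n$. Then $Y$ is given by $t=sw$ and $F(y,t)=w^d$. After multiplying the coordinate $w$ by the unit $\tau/t$, these equations become
\[
\tau=sw,\qquad G=\alpha(s,w):=w^d-(sw)^{d-e}.
\]
So the germ of $Y$ is the base change of $\rho$ along $(s,w)\mapsto(\alpha(s,w),sw)$.

Let $\V$ be a global model of $\Phi_z$. Let $R_z$ be the complex of nearby cycles of $\alpha^*\V$ relative to $s$, at $s=w=0$. By (2.4) ii), the complex of vanishing cycles of $Y\to\A^1$ at $z$ is $R_z[2-n]$. Hence
\begin{equation}
\beta(Rf_!\Lambda)=\chi_c(\{f_d=1\})+(-1)^n\sum_{z\in Z}\beta(R_z). \tag{3.4.2}
\end{equation}

\noindent{\it Step 2: the number $\beta(R_z)$.} View $\varphi=ax^d+x^e$ as a map $\Gm^2\to\A^1$, and put $M=R\varphi_!\,\mathrm{pr}^*\V$. The substitution $x=1/(sw)$ turns the equation $\varphi=s^{-d}$ into $a=\alpha(s,w)$. So the stalk of $M$ at $s^{-d}$ is the compactly supported cohomology of $\alpha(s,\cdot)^*\V$ on the $w$-line.

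Extend $\alpha^*\V$ by zero to $w=\infty$, and let $s$ tend to $0$. There are no vanishing cycles at points $w\in\Gm$, where the sheaf is lisse. There are none at $w=\infty$: there $1/\alpha$ is the $d$-th power of a relative coordinate, so the family is locally constant. The special fibre has trivial $P$-action, and its Euler characteristic is $-d\,\Sw(\Phi_z)$. Therefore
\[
\beta(M)=-d\,\Sw(\Phi_z)+\beta(R_z).
\]

On the other hand, $\chi_c(\A^1,M)=\chi_c(\Gm,\V)\,\chi_c(\Gm)=0$. We now use (3.4.1) and integrate first over $x\in\Gm$. By (3.2),
\begin{align*}
\beta(M)&=-\chi_c(\Gm^2,\mathrm{pr}^*\V\otimes\F(\varphi))
=\chi_c(\Gm,\V\otimes(\KK\oplus\Lambda))\\
&=-e\,\Sw(\Phi_z)-\Sw(\Phi_z\otimes W).
\end{align*}
Comparing the two expressions gives
\begin{equation}
\beta(R_z)=(d-e)\Sw(\Phi_z)-\Sw(\Phi_z\otimes W). \tag{3.4.3}
\end{equation}

\noindent{\it Step 3: the fibre $f_d=1$.} A smooth hypersurface of degree $d$ in $\PP^{n-1}$ has Euler characteristic $n+((1-d)^n-1)/d$. The pencil of (2.1) has $b_z$ vanishing cycles at $z$, in degree $n-2$. Hence
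\[
\chi(X^d_f)=n+\frac{(1-d)^n-1}{d}-(-1)^n\sum_{z\in Z}b_z .
\]
The variety $\{f_d=1\}$ is a Galois \'etale covering of $\PP^{n-1}-X^d_f$ of degree $d$, which is prime to $p$. The Euler characteristic is multiplicative in such coverings \cite{Il1}. So
\begin{equation}
1-\chi_c(\{f_d=1\})=(-1)^n\Big((d-1)^n-d\sum_{z\in Z}b_z\Big). \tag{3.4.4}
\end{equation}
By (3.4.1) we have $\chi_c(\A^n,\F(f))=1-\beta(Rf_!\Lambda)$. Substituting (3.4.2), (3.4.3) and (3.4.4) gives the formula. $\Box$

\no{3.5} {\it Proof of (0.6).} By (2.6) there is a normal form of type $\Phi_z$ at every $z\in Z$. By (1.4) and (3.3), the cone of $j_!\F(f)\to Rj_*\F(f)$ is supported on $Z$, in degrees $n-1$ and $n$. Since $H^i(\A^n,\F(f))=0$ for $i>n$, it follows that $H^i_c(f)=0$ for $i>n+1$. Together with (3.1) i) this proves i), and ii) is then (3.4).

By (3.3) we have $(R^{n-1}j_*\F(f))_z=(\Phi_z\otimes W)^I$. The groups $H^0$ and $H^1$ of $I$ have the same dimension, so the whole stalk $(Rj_*\F(f))_z$ vanishes exactly when this space does. Now iii) follows from (3.1) ii) and iii). $\Box$

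\no{3.6} {\it Proof of (0.5).} By (3.1) i) and Dirichlet's theorem, we may assume that $l$ is a primitive root modulo $p$.

If $z$ satisfies a) or b), then (2.3) ii) and (2.5) give a normal form whose type $\Phi_z$ is tame. They also give the last assertion of the theorem.

If $z$ satisfies c), then (2.6) gives a normal form of type $\Phi_z=\Phi(g_z)$, with $\mu(g_z)=\nu_z<d(p-1)$. By (2.3) i), all slopes of $\Phi_z$ are less than $d-1$.

In every case, therefore, the slopes of $\Phi_z$ are less than $e/(d-e)$, and
\[
\dim\Phi_z=b_z,\qquad \nu_z=(d-e)\big(b_z+\Sw(\Phi_z)\big).
\]
So all slopes of $\Phi_z\otimes W$ equal $e/(d-e)$. This gives
\[
R\Gamma(I,\Phi_z\otimes W)=0,\qquad \Sw(\Phi_z\otimes W)=e\,b_z.
\]
By (3.3) and (3.1) ii), $f$ is pure. By (3.4) its rank is $(d-1)^n-\sum_z\nu_z$.

Finally, every $\nu_z$ is finite, so $\Sigma$ has no component of positive dimension. B\'ezout's theorem then gives $\mu(f)+\sum_z\nu_z=(d-1)^n$. $\Box$

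\end{document}
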